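\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1 \ }}{\hfill$\Box$\par\medskip}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\begin{document}

\title{Harmonic quasi-isometries of Hadamard surfaces\\ are injective: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Benoist and Hulin: harmonic quasi-isometric
maps between pinched Hadamard surfaces are quasi-conformal diffeomorphisms.
The proof only requires the curvatures to be bounded and non-positive.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Our aim is to give an elementary proof of the following statement.

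\begin{theo}\label{th main}
Let $S_1$ and $S_2$ be Hadamard surfaces whose curvatures $K_1$ and $K_2$ take their
values in $[-b^2,0]$, for some $b>0$. Every harmonic $c$-quasi-isometric map
$h:S_1\to S_2$ is a $C$-quasi-conformal diffeomorphism, where $C$ depends only on
$b$ and $c$.
\end{theo}

By a {\it Hadamard surface} we mean a smooth Riemannian surface which is complete,
simply connected and non-positively curved. It is {\it pinched} when its curvature
lies between two negative constants.

For $c\geq 1$, we call $h$ {\it $c$-quasi-isometric} when
$$
c^{-1}d(x,x')-c\;\leq\; d(h(x),h(x'))\;\leq\; c\,d(x,x')+c
\qquad (x,x'\in S_1).
$$
No assumption is made on the image of $h$.

A {\it harmonic} map is a smooth solution of the Euler--Lagrange equation of the
Dirichlet energy. We call a diffeomorphism $h$ {\it $C$-quasi-conformal} when
$\|Dh\|^2\leq C\,|J|$, where $\|Dh\|$ is the operator norm and $J$ is the Jacobian.

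\subsection{A few comments}

For pinched surfaces, Theorem \ref{th main} is due to Benoist and Hulin \cite{BH}.
It was known for the hyperbolic plane by the work of Li--Tam \cite{LT} and
Markovic \cite{Markovic}, and its counterpart for closed surfaces goes back to
Schoen--Yau \cite{SY} and Sampson \cite{Sampson}.

The proof in \cite{BH}, to our knowledge the only one so far, deforms the target to the
hyperbolic plane. It relies on the constant curvature case, on the solution of a
prescribed curvature problem, on the existence and uniqueness theorem for harmonic
quasi-isometric maps of \cite{BH2}, and on limits of sequences of surfaces and maps.
We need none of these. Nor do we use uniformization or the boundary at infinity,
and the curvatures are therefore allowed to vanish.

\medskip
We work directly with the given map $h$. The main point is that {\it the preimage by
$h$ of a geodesic half-plane is connected}. If $Dh$ were singular at a point, the
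preimages of two opposite half-planes would cross each other at this point,
contradicting the Jordan curve theorem.

\medskip
This scheme is the one Kneser \cite{Kneser} used, with a Euclidean target, to prove
the Rad\'o--Kneser--Choquet theorem. It was adapted to linear elliptic equations by
Alessandrini and Nesi \cite{AN}, and a related idea underlies the work of Petrunin and
Stadler on saddle maps between disks \cite{PS}. In these papers the source is a bounded
disk, and the argument is driven by the boundary values. Our contribution is to see that
the quasi-isometry inequality can take their place
(Proposition \ref{prop connected}), and that the mean value inequality used for this
purpose also bounds the distortion.

The other ingredients are classical. Composing a harmonic map with the distance to a
hypersurface is in the spirit of Sampson's maximum principle \cite{Sampson}.
Proposition \ref{prop nodal} is a standard fact on nodal sets, see \cite{HW} and
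\cite{Cheng76}. The differential inequality of Chapter \ref{sec distortion} is a variant
of one that is combined in \cite[\S 5.2]{BH} with a lemma of Heinz \cite{Heinz} and a
compactness argument. Our Lemma \ref{lem mean} is a quantitative form of that lemma.

\subsection{Structure of the paper}

Chapter \ref{sec background} contains the preliminaries. In Chapter \ref{sec geodesic}
we attach a function $u$ to each geodesic of $S_2$, and we reduce Theorem \ref{th main}
to three propositions. They are proved in Chapters \ref{sec connected},
\ref{sec nodal} and \ref{sec distortion}.

Apart from textbook geometry, complex analysis and plane topology, we quote only
Cheng's gradient estimate and the Bochner formulas. Both are local facts that hold
for all harmonic maps, injective or not.

\section{Background}\label{sec background}
\begin{quote}
We prove a mean value inequality and a surjectivity lemma, and we state the two facts
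on harmonic maps that will be needed. All balls are open.
\end{quote}

\subsection{Hadamard surfaces}

Let $S$ be a Hadamard surface with curvature in $[-b^2,0]$. In polar coordinates
around a point $x$, its metric is $dr^2+A(r,\theta)^2d\theta^2$. The ratio $A/r$ tends to
$1$ as $r\to0$, and the comparison theorem for Jacobi fields gives
\begin{equation}\label{eq comparison}
1/r\;\leq\; A_r/A\;\leq\; b\coth (br)\;\leq\; 1/r+b .
\end{equation}
In particular $A\geq r$, so that every ball of radius $1$ has area at least $\pi$.

\begin{lemma}\label{lem mean}
Let $\lambda\geq0$, and let $w\geq 0$ be a $C^2$ function on $S$ with
$\Delta w\leq\lambda w$. For all $x\in S$ and $R>0$,
$$
\int_{B(x,R)}w\;\leq\; M\,w(x),\qquad\mbox{where }\ M=2\pi R\,e^{(1+b+\lambda)R}.
$$
\end{lemma}

\begin{proof}
Let $m(r)=\int_0^{2\pi}w\,\frac Ar\,d\theta$. Then $m(0)=2\pi w(x)$ and
$\int_{B(x,r)}w\leq r\int_0^r m$. By \eqref{eq comparison} we have $(A/r)_r\leq b\,A/r$,
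so the divergence theorem gives
$$
m'(r)\;\leq\;\frac1r\int_{B(x,r)}\Delta w+b\,m(r)\;\leq\;\lambda\int_0^r m+b\,m(r).
$$
Hence $N(r)=m(r)+\int_0^r m$ satisfies $N'\leq(1+b+\lambda)N$, and
$\int_{B(x,R)}w\leq R\,N(R)\leq M\,w(x)$.
\end{proof}

\subsection{Quasi-isometric maps}

The next lemma is an instance of Borsuk's antipodal argument.

\begin{lemma}\label{lem onto}
A continuous $c$-quasi-isometric map $h:S_1\to S_2$ between Hadamard surfaces is onto.
\end{lemma}

\begin{proof}
Use the exponential maps at a point and at its image to identify $S_1$ and $S_2$ with
$\RR^2$. Then $h(0)=0$, and $|\cdot|$ is the distance to the origin.
Let $y\in S_2$ and $r>c\,(|y|+c)$. For $|x|=r$ and $\tau\in[0,1]$ we have
$d(x,-\tau x)\geq r$, hence
\begin{equation}\label{eq antipodal}
d(h(x),h(-\tau x))>|y| .
\end{equation}
The loops $x\mapsto h(x)-h(-\tau x)$, defined on the circle $|x|=r$, thus form a
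homotopy in $\RR^2\setminus\{0\}$. For $\tau=1$ the loop is an odd map, so its winding
number around $0$ is odd. The same then holds for the loop $x\mapsto h(x)$.
By \eqref{eq antipodal} with $\tau=0$, this loop misses the segment $[0,y]$, so it also
has odd winding number around $y$. Therefore $y\in h(B(0,r))$.
\end{proof}

\subsection{Harmonic maps between surfaces}

From now on, $S_1$, $S_2$ and $h$ are as in Theorem \ref{th main}.

\begin{lemma}\label{lem cheng}
{\rm (Cheng \cite{Cheng80})}
There is a constant $\kappa=\kappa(b)$ such that $\|Df(x)\|\leq\kappa R$ whenever a
harmonic map $f:S_1\to S_2$ sends $B(x,1)$ into a ball of radius $R$.
\end{lemma}

This applies to $h$ with $R=2c$. Setting $k=\max(2\kappa c,c^2)$, we get
\begin{equation}\label{eq k}
\|Dh\|\leq k\qquad\mbox{and}\qquad d(x,x')\leq k\,d(h(x),h(x'))+k
\quad (x,x'\in S_1).
\end{equation}

Orient the two surfaces, and write their metrics as $\rho^2|dz|^2$ and
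$\sigma^2|d\zeta|^2$ in local complex coordinates. The functions
$$
H=\rho^{-2}(\sigma\circ h)^2\,|h_z|^2
\qquad\mbox{and}\qquad
L=\rho^{-2}(\sigma\circ h)^2\,|h_{\bar z}|^2
$$
are well defined and smooth on $S_1$. They satisfy $J=H-L$ and
$\|Dh\|=\sqrt H+\sqrt L$.

\begin{lemma}\label{lem bochner}
{\rm (Bochner formulas, \cite{SY} or \cite[\S 3.10]{Jost})}
Where $H$ and $L$ are positive,
$$
\tfrac12\Delta\log H=K_1-(K_2\circ h)\,J
\qquad\mbox{and}\qquad
\tfrac12\Delta\log L=K_1+(K_2\circ h)\,J .
$$
\end{lemma}

\section{The distance to a geodesic}\label{sec geodesic}
\begin{quote}
We replace the linear forms in Kneser's argument by signed distances to geodesics,
and we explain how Theorem \ref{th main} follows.
\end{quote}

\subsection{Construction of the function $u$}

Let $\gamma:\RR\to S_2$ be a unit speed geodesic. Since $K_2\leq0$, the normal
exponential map of $\gamma$ provides global coordinates $(s,t)\in\RR^2$ on $S_2$,
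where $t$ is the signed distance to $\gamma$. The metric is $G(s,t)^2ds^2+dt^2$, with
$$
G>0,\qquad G_t(s,0)=0,\qquad G_{tt}=-K_2\,G\geq0 .
$$
In these coordinates we write $h=(v,u)$. Thus $u(x)$ is the signed distance from $h(x)$
to $\gamma$. By \eqref{eq k}, the function $u$ is $k$-Lipschitz.

\begin{lemma}\label{lem equation}
There is a smooth function $V\geq0$ on $S_1$ such that $\Delta u=Vu$.
\end{lemma}

\begin{proof}
The energy of $h$ is $\int|\nabla u|^2+G(v,u)^2|\nabla v|^2$. Varying $u$, we obtain
$$
\Delta u=G(v,u)\,G_t(v,u)\,|\nabla v|^2 .
$$
Now $G_t(s,t)=t\int_0^1G_{tt}(s,\tau t)\,d\tau$, and this integral is a smooth
non-negative function of $(s,t)$.
\end{proof}

\subsection{Strategy of proof of Theorem \ref{th main}}

The proof splits into three statements.

\begin{prop}\label{prop connected}
For every geodesic $\gamma$ of $S_2$, the sets $\{u>0\}$ and $\{u<0\}$ are non-empty
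and connected.
\end{prop}

\begin{prop}\label{prop nodal}
Let $u$ and $V$ be any smooth real functions on $S_1$ with $\Delta u=Vu$.
If $\{u>0\}$ and $\{u<0\}$ are non-empty and connected, then $u$ and $Du$ have no
common zero.
\end{prop}

\begin{prop}\label{prop distortion}
If $h$ is a diffeomorphism, then it is $C$-quasi-conformal for some $C=C(b,c)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th main} from these propositions]
Suppose that $Dh(x)$ is not invertible for some $x\in S_1$. Choose a geodesic $\gamma$
through $h(x)$ whose tangent line at this point contains the image of $Dh(x)$.
The corresponding function $u$ satisfies $u(x)=0$ and $Du(x)=0$. This is ruled out by
Lemma \ref{lem equation} and Propositions \ref{prop connected} and \ref{prop nodal}.

So $h$ is a local diffeomorphism. It is proper by \eqref{eq k}, and is therefore a
covering of the simply connected surface $S_2$, that is, a diffeomorphism.
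Proposition \ref{prop distortion} concludes the proof.
\end{proof}

\section{The preimage of a half-plane}\label{sec connected}
\begin{quote}
We show that $u$ is unbounded on each component of $\{u>0\}$, and that there is room
for only one such component.
\end{quote}

\begin{proof}[Proof of Proposition \ref{prop connected}]
Recall from Lemma \ref{lem onto} that $h$ is onto. In particular both sets are
non-empty. By symmetry it suffices to deal with $\{u>0\}$.

\medskip
{\bf First step } {\it The function $u$ is unbounded on every connected component
$\Omega$ of $\{u>0\}$.}

Suppose that $T=\sup_\Omega u$ is finite, and set
$$
w=T^3-u^3\ \mbox{ on }\Omega,\qquad w=T^3\ \mbox{ on }S_1\setminus\Omega .
$$
This non-negative function is $C^2$, because $u^3$ and its first two derivatives vanish
on $\partial\Omega$. It satisfies $\Delta w\leq0$, because
$\Delta(u^3)=3Vu^3+6u|\nabla u|^2\geq0$ on $\Omega$.

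Given $x\in\Omega$, choose $x'$ such that $h(x')=(v(x),T+k)$. Then
$d(h(x),h(x'))\leq T+k$, so \eqref{eq k} gives
$$
B(x',1)\subset B(x,R),\qquad\mbox{where }\ R=k(T+k)+k+1 .
$$
As $u$ is $k$-Lipschitz, we have $u>T$ on $B(x',1)$. This ball is thus disjoint from
$\Omega$, and $w=T^3$ on it. Lemma \ref{lem mean} yields
$$
\pi T^3\;\leq\;\int_{B(x,R)}w\;\leq\; M\,(T^3-u(x)^3),
$$
with $M$ independent of $x\in\Omega$. Letting $u(x)$ tend to $T>0$, we reach a
contradiction.

\medskip
{\bf Second step } {\it Any two points $x,x'$ of $\{u>2k^2\}$ are joined by a path in
$\{u>0\}$.}

The subset $\{t>2k^2\}$ of $S_2$ is path connected, so it contains points
$y_0=h(x)$, $y_1,\dots,y_n=h(x')$ with $d(y_i,y_{i+1})\leq1$. Choose
$x_i\in h^{-1}(y_i)$, with $x_0=x$ and $x_n=x'$. By \eqref{eq k} we have
$d(x_i,x_{i+1})\leq2k$. Hence $u\geq u(x_i)-2k^2>0$ on each geodesic segment
$[x_i,x_{i+1}]$.

\medskip
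Every component of $\{u>0\}$ meets $\{u>2k^2\}$ by the first step, and only one does by
the second.
\end{proof}

\section{Absence of critical zeros}\label{sec nodal}
\begin{quote}
We recall why a solution of $\Delta u=Vu$ with two nodal domains in the plane has no
critical zero. This chapter is classical, and is included for completeness.
\end{quote}

\begin{proof}[Proof of Proposition \ref{prop nodal}]
Suppose that $u(x)=0$ and $Du(x)=0$. In a complex coordinate $z$ centered at $x$, the
equation becomes $u_{z\bar z}=Wu$ with $W$ smooth. By Lemma \ref{lem carleman} below,
the Taylor series of $u$ at $x$ has a first non-zero homogeneous term, of degree
$n\geq2$. This term is a harmonic polynomial, since $Wu=O(|z|^n)$. After a rotation of
the coordinate,
$$
u=\alpha\,{\rm Re}(z^n)+O(|z|^{n+1})\qquad\mbox{with }\alpha>0 .
$$
For $\varepsilon$ small and $p=0,1,2,3$, the function $u$ therefore has sign $(-1)^p$ on
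the segment $I_p=\{re^{ip\pi/n}\mid 0<r\leq\varepsilon\}$.

The connected open set $\{u>0\}$ contains a simple arc from $I_0$ to $I_2$, which we
shorten so that it meets $I_0\cup I_2$ only at its endpoints. Joining these endpoints to
$x$ along $I_0$ and $I_2$, we get a Jordan curve $\Gamma\subset\{u\geq0\}$.
It cuts a small disk centered at $x$ into two sectors, one meeting $I_1$ and the other
meeting $I_3$. By the Jordan curve theorem, $x$ lies in the closure of both components
of $S_1\setminus\Gamma$, so these sectors are in different components.
The connected set $\{u<0\}$ thus meets both components without meeting $\Gamma$,
which is absurd.
\end{proof}

It remains to exclude zeros of infinite order. We use the method of Carleman
\cite{Carleman} and Hartman--Wintner \cite{HW}.

\begin{lemma}\label{lem carleman}
Let $u$ and $V$ be smooth real functions on $S_1$ with $\Delta u=Vu$.
If $u$ vanishes to infinite order at a point, then $u\equiv0$.
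\end{lemma}

\begin{proof}
The zeros of infinite order form a closed set, so it suffices to prove that $u$ vanishes
near each of them. Take a complex coordinate $z$ centered at such a zero, and let
$F=(u,u_z)$, with values in $\CC^2$. Since $F_{\bar z}=(\overline{u_z},Wu)$, we have
$|F_{\bar z}|\leq\beta|F|$ on a disk $|z|\leq r$, for some constant $\beta$. We shrink
this disk so that $8\beta r\leq1$.

Let $\chi$ be a cut-off function supported in $|z|<r$ and equal to $1$ for
$|z|\leq r/2$. For every $n\geq1$, the function $F_n=\chi F/z^n$ is smooth with compact
support, so it is the convolution of $(F_n)_{\bar z}$ with $1/(\pi z)$.
The integral of $1/(\pi|z|)$ over $|z|\leq2r$ is $4r$, hence
$$
\|F_n\|_\infty\;\leq\;4r\,\|(F_n)_{\bar z}\|_\infty
\;\leq\;\tfrac12\|F_n\|_\infty+4r\,(2/r)^n\,\|\chi_{\bar z}F\|_\infty .
$$
For $|z|<r/2$ this gives $|F(z)|\leq8r\,(2|z|/r)^n\,\|\chi_{\bar z}F\|_\infty$,
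which tends to $0$ as $n\to\infty$.
\end{proof}

\section{An upper bound for the distortion}\label{sec distortion}
\begin{quote}
We apply the mean value inequality once more, this time to $J/H$.
\end{quote}

\begin{proof}[Proof of Proposition \ref{prop distortion}]
Choose the orientations so that $J>0$. Then $0\leq L<H\leq k^2$, and the functions
$q=L/H$ and $w=1-q=J/H>0$ are smooth on $S_1$. Where $q>0$,
Lemma \ref{lem bochner} gives
$$
\Delta q\;\geq\;q\,\Delta\log q\;=\;4\,(K_2\circ h)\,qJ\;=\;4\,(K_2\circ h)\,Lw
\;\geq\;-4b^2k^2\,w .
$$
At a zero of $q$ we have $\Delta q\geq0$, since $q$ is minimal there.
Hence $\Delta w\leq4b^2k^2\,w$ on all of $S_1$.

Let $x\in S_1$. By \eqref{eq k}, the image of $B(x,2k)$ under the diffeomorphism $h$
contains $B(h(x),1)$. Lemma \ref{lem mean}, with $\lambda=4b^2k^2$ and $R=2k$, yields
$$
\pi\;\leq\;\int_{B(x,2k)}J\;\leq\;k^2\int_{B(x,2k)}w\;\leq\;k^2M\,w(x),
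$$
where $k$ and $M$ depend only on $b$ and $c$. We conclude that
$$
\|Dh\|^2\;\leq\;4H\;=\;4J/w\;\leq\;(4k^2M/\pi)\,J .
$$
This proves Proposition \ref{prop distortion}, and with it Theorem \ref{th main}.
\end{proof}

\end{document}
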